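\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{The Leading Constant in the Rate of\\ Unbounded Error Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An unbounded code of rate $R$ and distance $\eps$ encodes an infinite message so that, for all large $t$, the first $t$ code symbols protect the first $Rt$ message symbols with distance $\eps t$. Efremenko and Zamir introduced these codes and placed the optimal binary rate loss $1-R$ between $\Omega(\sqrt\eps)$ and $O(\sqrt{\eps\log\log(1/\eps)})$. We study the loss to within a factor $1+o(1)$ and prove the following.
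\begin{itemize}
\item For every alphabet size $q$ there is a constant $c_q$ such that the optimal rate is $1-(c_q+o(1))\sqrt\eps$. The binary constant satisfies $2.61<\pi/(\sqrt3\ln2)\le c_2<5.01$.
\item If $q$ grows as $\eps\to0$, however slowly, the optimal rate is $1-(\sqrt2+o(1))\sqrt\eps$.
\item Every unbounded code satisfies $\eps\le(1-1/q)(1-R+R\ln R)$. Over large alphabets this bound is asymptotically tight both as $\eps\to0$ and as $\eps\to1$, while the optimal rate of linear codes over large fields is exactly $(1-\sqrt\eps)^2$.
\end{itemize}
The exact value of $c_2$ remains open.
\end{abstract}

\section{Introduction}

A block code protects its message only once the entire block has arrived. A sender who does not know when the transmission will be cut off needs more: each prefix of the codeword should protect a message prefix of almost the same length. Efremenko and Zamir~\cite{EZ} formalized this requirement as follows. We write $[q]$ for an alphabet of size $q$, $x[:i]$ for the first $\lfloor i\rfloor$ symbols of $x$, and $d_H$ for Hamming distance.

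\begin{definition*}[Unbounded codes~\cite{EZ}]
A map $C:[q]^{\mathbb N}\to[q]^{\mathbb N}$ is an $(R,\eps)$-unbounded code if, for all sufficiently large integers $i$, all $t\ge i/R$ and all messages $x,y$,
\[
x[:i]\ne y[:i]\quad\Longrightarrow\quad d_H(C(x)[:t],C(y)[:t])\ge\eps t .
\]
\end{definition*}

Let $R_q(\eps)$ be the supremum of the rates $R$ for which such a code exists, or zero if there is none. The main theorem of~\cite{EZ} states that
\[
\Omega(\sqrt\eps)\le 1-R_2(\eps)\le O\big(\sqrt{\eps\log\log(1/\eps)}\big).
\]
This paper concerns the constant in front of $\sqrt\eps$. We show that it exists for every alphabet, locate it within a factor of two for the binary alphabet, and determine it for growing alphabets. Table~\ref{tab:results} gives a summary.

\begin{table}[b]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{The optimal rate loss $1-R$.}\label{tab:results}
\begin{tabular}{|l|c|c|}
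\hline
 & \textbf{Efremenko and Zamir} & \textbf{This paper}\\ \hline
Binary, $\eps\to0$ & $\Omega(\sqrt\eps)$, $O(\sqrt{\eps\log\log(1/\eps)})$ & $(c_2+o(1))\sqrt\eps$, \ $2.61<c_2<5.01$\\ \hline
$q\to\infty$, $\eps\to0$ & $O(\sqrt\eps)$ if $q=\Omega(1/\eps)$ & $(\sqrt2+o(1))\sqrt\eps$\\ \hline
Linear, large fields & $\Theta(\sqrt\eps)$ & $2\sqrt\eps-\eps$ for every $\eps$\\ \hline
\end{tabular}
\end{table}

\paragraph{Rate-Distance Tradeoff over a Fixed Alphabet:}
The normalized loss converges as $\eps\to0$.

\begin{theorem}\label{thm:main}
For every $q\ge2$ there is a constant $c_q\ge\sqrt{2q/(q-1)}$ such that
\[
R_q(\eps)=1-(c_q+o(1))\sqrt\eps\qquad\text{as }\eps\to0 .
\]
For the binary alphabet, $\pi/(\sqrt3\ln2)\le c_2<5.01$.
\end{theorem}

\paragraph{The Sharp Constant for Growing Alphabets:}
The constants $c_q$ tend to $\sqrt2$. The next statement is uniform in both parameters, so no relation between $q$ and $\eps$ is needed.

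\begin{theorem}\label{thm:sqrt2}
There is an absolute constant $\eps_0>0$ such that for all $q\ge3$ and $\eps\le\eps_0$,
\[
\sqrt{2\eps}-\eps\ \le\ 1-R_q(\eps)\ \le\ \sqrt{2\eps}\left(1+O\left(\sqrt{\frac{\ln\ln q}{\ln q}}+\eps^{1/4}\ln\frac1\eps\right)\right).
\]
The implied constant is absolute.
\end{theorem}

The left inequality comes from an analogue of the Singleton and Plotkin bounds that holds at every distance.

\begin{theorem}\label{thm:singleton}
Every $(R,\eps)$-unbounded code over $[q]$ satisfies $\eps\le(1-1/q)(1-R+R\ln R)$.
\end{theorem}

\paragraph{Linear and Non-Linear Codes at Every Distance:}
Over large fields, linear codes have a loss of the optimal order $\sqrt\eps$. They miss the optimal constant, and at high noise their rate is smaller almost quadratically.

\begin{theorem}\label{thm:linear}
For every $\eps\in(0,1)$, the supremum of the rates of $\mathbb F_q$-linear unbounded codes of distance $\eps$, over all fields $\mathbb F_q$, is $(1-\sqrt\eps)^2$. Without linearity, an $(R,\eps)$-unbounded code exists over some alphabet whenever $\eps<1-2R+R\ln R$. Consequently,
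\[
\sup_q R_q(1-\eta)=(1+o(1))\frac{\eta}{\ln(1/\eta)}\qquad\text{as }\eta\to0 .
\]
\end{theorem}

\subsection{Connections to Prior Works}
Several ingredients come from~\cite{EZ}: subset codes, their interleaving with checksums, the use of Harper's inequality to bound them, and random linear forms in growing message prefixes. Our cluster codes are nested families of subset codes. For the converse in Theorem~\ref{thm:linear} we use the rank inequality of~\cite[Lemma 5.3]{EZ} and solve the resulting recursion exactly.

The construction in Section~\ref{sec:const} uses superposition codebooks~\cite{Cover} and accepts a word only when the best score wins by a margin, as in decoding with an erasure option~\cite{Forney}. Keeping only the points that lie deep inside the cells of a random partition is familiar from padded decompositions of metric spaces; see~\cite{MN}. The condition that we impose on our auxiliary channels is that of differential privacy~\cite{DMNS}.

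For erasures, protecting different parts of a message to different degrees is the subject of priority encoding transmission~\cite{PET} and multilevel diversity coding~\cite{YZ}. Versions with sequential deadlines were studied by Leong and Ho~\cite{LH} and by Li~\cite{Li}. From this line of work we take the idea of sharing a large symbol among many parts of the message, and that of alternating a subset entropy inequality with conditioning on the decoded part.

\subsection{Organization of the Paper}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelim} collects tools. Section~\ref{sec:cluster} defines cluster codes and assembles them into unbounded codes. Section~\ref{sec:const} constructs cluster codes, and Section~\ref{sec:upper} proves the rate upper bounds. Section~\ref{sec:limit} shows that $c_q$ exists. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}, and Section~\ref{sec:open} lists what remains open.

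\section{Overview}\label{sec:overview}

The loss at time $t$ has two sources. One is the \emph{redundancy} spent so far. The other is the \emph{backlog}, the information that has been sent but is not yet protected. Their product turns out to be of order $\eps t^2$, and the loss is smallest when they are equal.

\subsection{Constructions}
We look for a dense set of words whose prefixes, at every length, fall into small clusters at mutual distance $d\approx\eps t$. The density gives the redundancy and the cluster size gives the backlog.

After every $b$ symbols we refine the clusters by a random codebook that simulates one more noisy observation of every symbol so far. Suppose that changing a symbol changes the log-likelihood of its observation by at most $\theta$. Then a margin of $\theta d$ separates different clusters by distance $d$, and it costs $\theta d$ symbols of redundancy. This cost is paid once per round, however many blocks are observed. If $H_l$ is the entropy of a symbol after $l$ observations, the backlog is at most $\sigma b$, where $\sigma=\sum_{l\ge0}H_l$. The loss is thus about
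\[
\theta d\cdot\frac tb+\sigma b,
\]
which is $2\sqrt{\theta\sigma\eps}\,t$ for the best $b$. A binary symmetric channel gives the constant $5.01$. Over a large alphabet we observe one of $K$ digits at a time, so that $\theta\approx1/K$ and $\sigma\approx K/2$.

\subsection{Rate Upper Bounds}
For Theorem~\ref{thm:singleton} we reveal symbol $i$ at time $t$ with probability $\min(1,rt/i)$, where $r<R$. If the message could be decoded from these symbols, then their entropy given the decoded prefix would eventually become negative.

For binary codes we choose a time $t$ at which the total redundancy is at least about $\rho t$, while the last $u$ symbols contain at most about $\rho u$ of it, for every $u$. Harper's inequality then bounds from below the backlog left in the symbols of age $u$. Integrating over $u$ gives the constant.

\subsection{Existence of the Constant}
We turn a code of relative distance $\delta$ into one of relative distance about $s^2\delta$ with about $s$ times the loss. Cut a stretch of the code into $s$ pieces and keep the one with the least redundancy. Then fix all but a random $1/s$ fraction of its coordinates. The absolute distance is unchanged, the length drops by a factor $s^2$, and both redundancy and backlog drop by a factor $s$. Hence $(1-R_q(\eps))/\sqrt\eps$ is nearly monotone.

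\section{Preliminaries}\label{sec:prelim}

The logarithm $\log$ and the entropy $H$ are to base $q$, and $h$ is the binary entropy function in bits. A prefix of non-positive length is empty. We use the following standard results.
\begin{itemize}
\item \emph{Plotkin's bound}~\cite{Plotkin}. A code in $[q]^m$ of distance $d>(1-1/q)m$ has at most $d/(d-(1-1/q)m)$ words.
\item \emph{Shearer's inequality}~\cite{CGFS}. If a random subset $T$ of $A$, independent of $(X,Z)$, contains each element with probability at least $\lambda$, then $H(X_T\mid Z,T)\ge\lambda H(X_A\mid Z)$.
\item \emph{Harper's inequality}~\cite{Harper}. If $F\subseteq\{0,1\}^b$ has size at least $\binom b{\le r}$, then the set $\Gamma_e(F)$ of words within distance $e$ of $F$ has size at least $\binom b{\le r+e}$.
\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. A sum of $m$ values in an interval of length $L$, independent or sampled without replacement, exceeds its mean by $\Delta$ with probability at most $\exp(-2\Delta^2/(mL^2))$.
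\end{itemize}

Let $C$ be an $(R,\eps)$-unbounded code with $R,\eps>0$. Counting gives $R\le1$. Since $C$ need not be measurable, we define a random codeword by a limit. Choose the first $N$ symbols of $x$ uniformly, fix the others, and pass to a subsequence along which all finite marginals of $(x,C(x))$ converge. The limit is a pair $(M,X)$ in which $M$ is uniform and every possible value of $(M[:t],X[:t])$ has the form $(x[:t],C(x)[:t])$.

Put $M_t=M[:Rt]$. For a word $w$ of length $t$ let $p(w)=\Pr[X[:t]=w]$. When $p(w)>0$, let
\[
D(w)=t+\log p(w),
\]
a pointwise measure of redundancy. For large $t$, such a word determines $M_t$, which we call its \emph{label}. Words with different labels are at distance at least $\eps t$. Each label has probability at most $q^{1-Rt}$, so for every $D_0$,
\begin{equation}\label{eq:label}
\#\{w\in[q]^t:\ w\text{ has a given label and }D(w)\ge D_0\}\le q^{(1-R)t+1-D_0}.
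\end{equation}
In particular, $D(w)\le(1-R)t+1$.

We also need to pass from a tree to a regular subtree.

\begin{lemma}\label{lem:prune}
Let $\emptyset\ne S\subseteq[q]^n$, and let $\mathcal P_0=\{S\},\mathcal P_1,\dots,\mathcal P_J$ be successively finer partitions of $S$, the last one into singletons. There are integers $k_1,\dots,k_J\ge0$ and a set $S'\subseteq S$ with $|S'|\ge|S|/(q(n+1))^J$ such that each part of $\mathcal P_{j-1}$ that meets $S'$ contains exactly $q^{k_j}$ parts of $\mathcal P_j$ that meet $S'$.
\end{lemma}
\begin{proof}
Process $j=J,\dots,1$, maintaining that all surviving parts of $\mathcal P_j$ have equally many surviving elements. In each surviving part of $\mathcal P_{j-1}$, delete whole parts of $\mathcal P_j$ so as to round their number down to a power of $q$. This keeps at least a $1/q$ fraction of the elements. There are at most $n+1$ possible exponents. Keep only the parts of $\mathcal P_{j-1}$ with the exponent that accounts for the most elements.
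\end{proof}

\section{Cluster Codes}\label{sec:cluster}

The following finite object carries no message structure, which makes it easy to construct and to modify.

\begin{definition}
Let $S\subseteq[q]^n$ and $d>0$. For $0\le t\le n$, join two length-$t$ prefixes of words of $S$ if their distance is less than $d$. The connected components are the \emph{$t$-clusters}. The set $S$ is an \emph{$(n,d,B,r)$-cluster code} if $|S|\ge q^{n-r}$ and, for every $t$, each $t$-cluster has at most $q^B$ elements. We call $B$ the backlog and $r$ the redundancy.
\end{definition}

Both $B$ and $r$ are necessarily non-negative. A cluster code yields an encoder that lags by about $B+r$ symbols.

\begin{lemma}\label{lem:encode}
Given an $(n,d,B,r)$-cluster code, there is an injection $E:[q]^k\to[q]^n$ with $k\ge n-r-o(n)$ and the following property. For every $t\le n$, if $m,m'$ differ in their first $t-B-r-o(n)$ symbols, then $d_H(E(m)[:t],E(m')[:t])\ge d$.
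\end{lemma}
\begin{proof}
Let $s_1<\dots<s_{J-1}$ be the multiples of $\lceil\sqrt n\rceil$ in $[1,n]$. Let $\mathcal P_j$ partition the code according to the $s_j$-cluster of the prefix, and let $\mathcal P_J$ consist of singletons. Truncation does not increase distances, so these partitions are successively finer.

Lemma~\ref{lem:prune} gives a regular tree with $q^k$ leaves, where $k=\sum_jk_j\ge n-r-o(n)$. The encoder walks down this tree, using the next $k_j$ message symbols at step $j$. A part of $\mathcal P_j$ has at most $q^{B+n-s_j}$ elements, so
\[
k_1+\dots+k_j\ge k-(B+n-s_j)\ge s_j-B-r-o(n).
\]
Messages that differ in their first $k_1+\dots+k_j$ symbols reach different $s_j$-clusters, which are at distance at least $d$. Apply this to the largest $s_j\le t$. For $t<s_1$ there is nothing to prove.
\end{proof}

We now join cluster codes of growing lengths. Throughout, $\eps_0$ is a sufficiently small absolute constant. For $\eps\le\eps_0$ put
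\begin{equation}\label{eq:epochs}
\gamma=\eps^{1/4},\qquad t_k=\lceil(1+\gamma)^k\rceil,\qquad n_k=t_{k+1}-t_k .
\end{equation}
When these sequences appear, $o(\cdot)$ refers to $k\to\infty$ with everything else fixed.

\begin{lemma}\label{lem:glue}
Suppose that for every $k\ge k_1$ there is an $(n_k,\eps t_{k+2},B_k,r_k)$-cluster code, and that
\[
B_k+\sum_{l=k_1}^kr_l\le(\beta+o(1))t_k .
\]
Then $1-R_q(\eps)\le\beta+O(\eps^{3/4}\ln(1/\eps))$, with an absolute implied constant.
\end{lemma}
\begin{proof}
We may assume that $k_1$ is large. Send the first $t_{k_1}$ message symbols uncoded, followed by
\[
x_{k_1}\,z_{k_1}\,x_{k_1+1}\,z_{k_1+1}\cdots .
\]
Here $x_k\in[q]^{n_k}$ encodes the next portion $m_k$ of the message by Lemma~\ref{lem:encode}, and $z_k$ is a checksum of the $t_{k+1}$ non-checksum symbols that precede it.

To define $z_k$, let $d=\lceil\eps t_{k+3}\rceil$. A ball of radius $d$ in $[q]^{t_{k+1}}$ has at most $q^{O(\eps\ln(1/\eps))t_k}$ words. With this many colors, greedily color the words so that distinct words within distance $d$ get different colors. Let $z_k$ encode the color with distance $d$. A greedy code of length $\ell\ge10d$ and distance $d$ has at least $q^{\ell/2-d}$ words, so length $O(\eps\ln(1/\eps))t_k$ suffices. The total length of the checksums through $z_k$ is then at most $\zeta t_k$, where $\zeta=O(\eps\ln(1/\eps)/\gamma)\le\gamma/2$.

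Consider a prefix of length $t$ that ends inside $x_kz_k$, where $k>k_1$. Then $t_k\le t\le t_{k+2}$. Two messages that differ before $m_k$ have encodings at distance at least $\eps t_{k+2}$ by the end of $z_{k-1}$. The prefix also contains at least $t-t_k-\zeta t_k$ symbols of $x_k$. By Lemma~\ref{lem:encode}, it therefore protects, with distance $\eps t_{k+2}\ge\eps t$, a message prefix of length at least
\[
\Big(t_k-\sum_{l=k_1}^{k-1}r_l\Big)+\big(t-t_k-\zeta t_k-B_k-r_k\big)-o(t_k)\ \ge\ (1-\beta-\zeta-o(1))\,t. \qedhere
\]
\end{proof}

\section{Construction}\label{sec:const}

\begin{theorem}\label{thm:const}
Let $W_1,W_2,\dots$ be channels from $[q]$ to finite sets such that
\begin{equation}\label{eq:dp}
W_l(y\mid a)\le q^\theta\,W_l(y\mid a')\qquad\text{for all }l,y,a,a'.
\end{equation}
Let $A$ be uniform in $[q]$, and let $Y_1,Y_2,\dots$ be the outputs of these channels on input $A$, independent given $A$. Put $H_l=H(A\mid Y_1,\dots,Y_l)$, so that $H_0=1$, and suppose that $\sigma=\sum_{l\ge0}H_l$ is finite. Then for $\eps\le\eps_0$,
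\[
1-R_q(\eps)\le\big(2+O(\eps^{1/4})\big)\sqrt{\theta\sigma\eps}+O\big(\eps^{3/4}\ln(1/\eps)\big),
\]
with absolute implied constants.
\end{theorem}

Fix such channels. Since $\sigma$ is finite, $\theta>0$. After discarding outputs that never occur, all transition probabilities are positive.

\begin{lemma}\label{lem:random}
Let $n\to\infty$, let $b$ be a positive integer with $n/b$ bounded, and let $d>0$. There is an $(n,\,d,\,\sigma b+o(n),\,\theta dn/b+o(n))$-cluster code.
\end{lemma}
\begin{proof}
Put $J=\lfloor n/b\rfloor$ and $\Delta=n^{2/3}$, and split the first $Jb$ coordinates into blocks of length $b$. For $j\le J$, let $P_j(\cdot\mid x)$ be the product channel that passes each symbol of block $i$ through $W_{j-i+1}$, for all $i\le j$. It depends only on $x[:jb]$.

Let $V$ be uniform in $[q]^n$, and let $U_j\sim P_j(\cdot\mid V)$ be independent given $V$. Write $P$ for their joint law. Define the \emph{score} and its mean by
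\[
f_j(x;u_{\le j})=\log\frac{P_j(u_j\mid x)}{P(u_j\mid u_{<j})},\qquad I_j=\E f_j(V;U_{\le j})=I(V;U_j\mid U_{<j}).
\]
The chain rule gives
\begin{equation}\label{eq:residual}
jb-\sum_{l\le j}I_l=H(V[:jb]\mid U_{\le j})=b(H_1+\dots+H_j)\le(\sigma-1)b .
\end{equation}
The variable $f_j(V;U_{\le j})$ is a sum of at most $n$ independent terms in $[-\theta,\theta]$. Call $(x,u_{\le J})$ \emph{typical} if $|f_j(x;u_{\le j})-I_j|\le\Delta$ for every $j$. By Hoeffding's inequality, $(V,U_{\le J})$ is typical with probability $1-o(1)$.

\emph{The code.} Form a tree of depth $J$ in which each node of depth $j-1$ has
\[
N_j=\big\lceil q^{I_j-\theta d-2\Delta}\big\rceil
\]
children. If the path to a node carries the marks $u_{<j}$, mark its children independently according to $P(\cdot\mid u_{<j})$. Every node of depth $j$ now gives a score to every word $x$. A leaf \emph{accepts} $x$ if
\begin{enumerate}
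\item[(i)] $x$ and the marks on the path to the leaf form a typical pair, and
\item[(ii)] for every $j$, each sibling of the depth-$j$ node on this path gives $x$ a score of at most $I_j-\Delta-\theta d$.
\end{enumerate}
No word is accepted by two leaves. Let $S$ be the set of accepted words.

\emph{Size.} Fix a leaf, the marks on its path, and $x$. The random score $f$ of a sibling at depth $j$ satisfies $\E q^f=\sum_uP_j(u\mid x)=1$. By Markov's inequality, (ii) fails with probability at most
\[
\sum_j(N_j-1)q^{-(I_j-\Delta-\theta d)}\le Jq^{-\Delta}.
\]
For typical pairs,
\[
q^{-n}P(u_{\le J})=P(x,u_{\le J})\,q^{-\sum_jf_j}\ge P(x,u_{\le J})\,q^{-\sum_j(I_j+\Delta)} .
\]
Summing over these pairs shows that the leaf accepts at least $(1-o(1))q^{n-\sum_j(I_j+\Delta)}$ words in expectation. There are $\prod_jN_j$ leaves. Hence some choice of marks gives $|S|\ge(1-o(1))q^{n-J\theta d-3J\Delta}$.

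\emph{Clusters.} Suppose that the paths of $x,x'\in S$ first differ at depth $j$, and let $u_{\le j}$ be the marks on the path of $x$. By (i) for $x$, (ii) for $x'$, and~\eqref{eq:dp},
\[
\theta d\le f_j(x;u_{\le j})-f_j(x';u_{\le j})=\log\frac{P_j(u_j\mid x)}{P_j(u_j\mid x')}\le\theta\,d_H(x[:jb],x'[:jb]).
\]
Now fix $t$ and put $j=\lfloor t/b\rfloor$. By this inequality, all words with a prefix in a given $t$-cluster have the same path down to depth $j$, with marks $u_{\le j}$ say. By (i) and~\eqref{eq:residual}, each prefix $w$ in the cluster satisfies
\[
\Pr\big[V[:t]=w\mid U_{\le j}=u_{\le j}\big]=q^{-t+\sum_{l\le j}f_l}\ge q^{-\sigma b-J\Delta}.
\]
So the cluster has at most $q^{\sigma b+J\Delta}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Apply Lemma~\ref{lem:random} with $n=n_k$, $d=\eps t_{k+2}$ and $b=\lceil\sqrt{\theta\eps/\sigma}\,t_k\rceil$. This gives
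\[
B_k=\big(\sqrt{\theta\sigma\eps}+o(1)\big)t_k,\qquad r_k=\big((1+\gamma)^2\sqrt{\theta\sigma\eps}+o(1)\big)n_k .
\]
Since $\sum_{l\le k}n_l\le t_{k+1}$, Lemma~\ref{lem:glue} applies with $\beta=(1+(1+\gamma)^3)\sqrt{\theta\sigma\eps}$.
\end{proof}

\subsection{Choosing the Channels}

\begin{corollary}\label{cor:binary}
For all sufficiently small $\eps$ we have $1-R_2(\eps)\le5.009\sqrt\eps$.
\end{corollary}
\begin{proof}
Let every $W_l$ flip its input with probability $1/17$, so that $\theta=4$. Let $Z_l$ be the number of correct outputs minus the number of wrong ones among $Y_1,\dots,Y_l$. Then $H_l=\E\log_2(1+16^{-Z_l})$. The expected number of visits of the biased walk $(Z_l)_{l\ge0}$ to an integer $z$ is $\frac{17}{15}\min(1,16^z)$. Pairing $z$ with $-z$ and using $(1+y)\ln(1+y)\le y+y^2/2$ for $y\ge0$, we get
\begin{align*}
\sigma&=\frac{17}{15}\Big(1+\sum_{z\ge1}\big[4z\,16^{-z}+(1+16^{-z})\log_2(1+16^{-z})\big]\Big)\\
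&\le\frac{17}{15}\Big(1+\frac{64}{225}+\frac{1/15+1/510}{\ln2}\Big)<1.568 .
\end{align*}
Thus $2\sqrt{\theta\sigma}<4\sqrt{1.568}<5.009$.
\end{proof}

\begin{corollary}\label{cor:large}
The right inequality of Theorem~\ref{thm:sqrt2} holds.
\end{corollary}
\begin{proof}
Let $K\ge2$ and $Q=\lceil q^{1/K}\rceil$, and write $A$ with $K$ digits in base $Q$. The channels report these digits in cyclic order. With probability $\nu=1/(4K^4)$, the reported digit is replaced by a uniformly random different digit. Then~\eqref{eq:dp} holds with $\theta=\log(4K^4Q)$.

After $k\ge1$ reports of a digit, a plurality vote errs with probability at most $2^k\nu^{k/2}=K^{-2k}$. By Fano's inequality and $h(y)\le2\sqrt y$, the remaining entropy of this digit is at most $3K^{-k}\log Q$. The $i$-th digit has no report for $i$ values of $l\ge0$, and it has exactly $k$ reports for $K$ values of $l$. Subadditivity of entropy gives
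\[
\sigma\le\Big(\frac{K(K+1)}2+\frac{3K^2}{K-1}\Big)\log Q .
\]
Since $\log Q\le1/K+\log2$, it follows that
\[
\theta\sigma\le\frac12\Big(1+O\Big(\frac1K\Big)\Big)\Big(1+\frac{K\ln(8K^4)}{\ln q}\Big)^2 .
\]
Take $K=\max\big(2,\lceil\sqrt{\ln q/\ln\ln q}\,\rceil\big)$ and apply Theorem~\ref{thm:const}.
\end{proof}

\section{Upper Bounds}\label{sec:upper}

In this section $M$, $X$, $p$ and $D$ are as in Section~\ref{sec:prelim}.

\subsection{Every Alphabet}

\begin{proof}[Proof of Theorem~\ref{thm:singleton}]
Suppose that the bound fails. By continuity, $\eps>(1-1/q)(1-r+r\ln r)$ for some $0<r<R$. Let $S_t$ contain each $i\le t$ with probability $\min(1,rt/i)$, independently of everything else. The expected number of omitted positions is
\[
t\int_r^1\Big(1-\frac ry\Big)dy+O(1)=(1-r+r\ln r)\,t+O(1).
\]
So for some constant $\eta>0$, except with exponentially small probability, the number $m$ of omitted positions satisfies $(1-1/q)m\le(1-\eta)\eps t$. In that case, Plotkin's bound leaves at most $1/\eta$ labels consistent with $X_{S_t}$. Therefore
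\begin{equation}\label{eq:decodable}
H(M_t\mid X_{S_t},S_t)=O(1).
\end{equation}

Let $F(t)=H(X_{S_t}\mid M_t,S_t)\ge0$, and take $t'>t$. A copy of $S_t$ can be obtained from $S_{t'}\cap[1,t]$ by keeping each element with probability at least $t/t'$. The expected size of $S_{t'}\cap(t,t']$ is at most $(t'-t)rt'/t$. Shearer's inequality thus gives
\[
H(X_{S_{t'}}\mid M_t,S_{t'})\le\frac{t'}tF(t)+(t'-t)\frac{rt'}t .
\]
By~\eqref{eq:decodable} at time $t'$, the left side equals
\[
F(t')+I(X_{S_{t'}};M_{t'}\mid M_t,S_{t'})=F(t')+R(t'-t)+O(1).
\]
Combining the two,
\[
\frac{F(t')}{t'}\le\frac{F(t)}t-\Big(1-\frac t{t'}\Big)\Big(R-\frac{rt'}t\Big)+O(1/t).
\]
Fix $1<\lambda<R/r$ and iterate with $t'=\lceil\lambda t\rceil$, starting from a large $t$. Each step lowers $F(t)/t$ by a positive constant, which contradicts $F\ge0$.
\end{proof}

\begin{corollary}\label{cor:lower}
With $\eps'=\eps q/(q-1)$, we have $1-R_q(\eps)\ge\sqrt{2\eps'}-\eps'$. The same inequality holds with $\eps'=\eps$.
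\end{corollary}
\begin{proof}
Put $y=1-R$ and $z=\sqrt{2\eps'}$. For either value of $\eps'$, Theorem~\ref{thm:singleton} gives
\[
z^2\le2\sum_{k\ge2}\frac{y^k}{k(k-1)}\le y^2(1+y).
\]
So either $y\ge z$, or $y\ge z/\sqrt{1+z}\ge z-z^2/2$.
\end{proof}

Corollaries~\ref{cor:large} and~\ref{cor:lower} prove Theorem~\ref{thm:sqrt2}.

\subsection{The Binary Alphabet}

For $q=2$, Corollary~\ref{cor:lower} gives the constant $2$. Isoperimetry gives more.

\begin{theorem}\label{thm:binarylower}
$\displaystyle\liminf_{\eps\to0}\frac{1-R_2(\eps)}{\sqrt\eps}\ge\frac\pi{\sqrt3\ln2}$.
\end{theorem}

\begin{lemma}\label{lem:profile}
For every binary $(R,\eps)$-unbounded code there is $\rho\in[0,1-R]$ such that for all $\beta\in(0,1)$, with $\alpha=\eps/(2\beta)$,
\[
1-R\ \ge\ \rho+\beta\sum_{j=1}^{\lfloor1/\beta\rfloor}h\left(\max\Big\{0,\ \frac1{1+2^{\rho j/\alpha}}-\alpha\Big\}\right).
\]
\end{lemma}
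\begin{proof}
\emph{Choosing a time.} We have $\Pr[D(X[:t])<-2\log t]\le t^{-2}$. By the Borel--Cantelli lemma and~\eqref{eq:label}, the variable $\Lambda=\liminf_tD(X[:t])/t$ lies in $[0,1-R]$ almost surely. Let $\rho$ be a point of its support, and fix $\eta\in(0,1)$. Call a word $w$ of length $t$ \emph{steady} if
\[
D(w)\ge(\rho-\eta)t\qquad\text{and}\qquad D(w)-D(w[:s])\le(\rho+\eta)(t-s)\quad\text{for all }0\le s\le t .
\]
With positive probability, $|\Lambda-\rho|<\eta$. On this event the sequence $D(X[:t])-(\rho+\eta)t$ is unbounded below, and $X[:t]$ is steady at all but finitely many of its record minima. By Borel--Cantelli again, there are infinitely many $t$ for which $X[:t]$ is steady with probability at least $t^{-2}$. Let $t\to\infty$ through these values. Grouping the steady words by $\lfloor D(w)\rfloor$ gives a set $S$ of them, of probability $2^{-o(t)}$, on which $p$ varies by a factor of at most two.

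\emph{Regularizing.} Put $b=\lfloor\beta t\rfloor$, $J=\lfloor1/\beta\rfloor$ and $s_j=t-jb$. For $0\le j\le J$, a \emph{$j$-class} consists of the words of $S$ with a given label and a given prefix of length $s_j$. The $0$-classes are singletons. By Lemma~\ref{lem:prune} we may shrink $S$, keeping its probability $2^{-o(t)}$, so that every $j$-class splits into the same number $N_j$ of $(j-1)$-classes. A $J$-class has $N_1\cdots N_J$ elements, so~\eqref{eq:label} gives
\begin{equation}\label{eq:sumN}
\sum_{j=1}^J\log N_j\le(1-R-\rho+\eta)t+1 .
\end{equation}
Passing to a subsequence, assume that $(\log N_j)/b\to h(p_j)$ for each $j$, where $p_j\in[0,1/2]$.

\emph{Packing.} Fix $j$. For some prefix $u$ of length $s_j$, the conditional probability of $S$ given $u$ is $2^{-o(t)}$. A steady word $w$ extending $u$ has conditional probability $2^{D(w)-D(u)-jb}\le2^{-(1-\rho-\eta)jb}$. Hence the number $L$ of $j$-classes with prefix $u$ satisfies
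\[
L\,N_1\cdots N_j\ge2^{(1-\rho-\eta)jb-o(t)} .
\]
Enlarge each of these classes by allowing up to $e=\lceil\eps t/2\rceil-1$ flips in the positions $(s_j,s_{j-1}]$. The classes have different labels, so their enlargements are disjoint subsets of the $2^{jb}$ extensions of $u$. Let $F\subseteq\{0,1\}^b$ be the projection of a class to these positions. Then $|F|=N_j$, and the enlargement has at least $|\Gamma_e(F)|\,N_1\cdots N_{j-1}$ elements. For one of the classes, therefore,
\[
|\Gamma_e(F)|/|F|\le2^{(\rho+\eta)jb+o(t)} .
\]
Note that $e/b\to\alpha$. If $p_j+\alpha<1/2$, then Harper's inequality and the concavity of $h$ give
\[
(\rho+\eta)j\ge h(p_j+\alpha)-h(p_j)\ge\alpha\log\frac{1-p_j-\alpha}{p_j+\alpha}.
\]
So $p_j+\alpha\ge1/(1+2^{(\rho+\eta)j/\alpha})$, and this also holds when $p_j+\alpha\ge1/2$. Substitute into~\eqref{eq:sumN} and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binarylower}]
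Let $c$ be the limit inferior, which is finite by Corollary~\ref{cor:binary}. Take a sequence of codes with $\eps\to0$, $(1-R)/\sqrt\eps\to c$ and $\rho/\sqrt\eps\to r\in[0,c]$. Fix $\lambda>0$ and use Lemma~\ref{lem:profile} with $\beta=\lambda\sqrt\eps$. Writing $g(y)=h(1/(1+2^y))$, we obtain from Fatou's lemma
\[
c\ge r+\lambda\sum_{j\ge1}g(2r\lambda j).
\]
In particular $r>0$. The function $g$ decreases on $[0,\infty)$, and
\[
\int_0^\infty g(y)\,dy=\frac1{\ln^22}\int_0^\infty\Big(\ln(1+e^{-v})+\frac v{1+e^v}\Big)dv=\frac1{\ln^22}\Big(\frac{\pi^2}{12}+\frac{\pi^2}{12}\Big).
\]
Letting $\lambda\to0$ gives $c\ge r+\pi^2/(12r\ln^22)\ge\pi/(\sqrt3\ln2)$.
\end{proof}

\section{Existence of the Leading Constant}\label{sec:limit}

\begin{theorem}\label{thm:scaling}
For every $q$ and all $0<\delta\le\eps\le\eps_0$,
\[
1-R_q(\eps)\le\big(1+O(\eps^{1/8})\big)\big(\sqrt{\eps/\delta}+1\big)\big(1-R_q(\delta)\big)+O\big(\eps^{3/4}\ln(1/\eps)\big),
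\]
with absolute implied constants.
\end{theorem}

The proof uses two operations. The first extracts cluster codes from an arbitrary unbounded code.

\begin{lemma}\label{lem:extract}
Suppose that an $(R,\delta)$-unbounded code exists, and let $a_0<a_1<\cdots$ be integers with $a_0$ sufficiently large. There are $(a_{i+1}-a_i,\,\delta a_i,\,B_i,\,r_i)$-cluster codes, for $i\ge0$, such that
\[
B_i+\sum_{l<i}r_l\le(1-R)a_{i+1}+i+2 .
\]
\end{lemma}
\begin{proof}
We choose words $w_i$ of length $a_i$, each extending the previous one. Let $w_0$ be a most likely word of length $a_0$, so that $D(w_0)\ge0$. Given $w_i$, put $n=a_{i+1}-a_i$. Let $S_i$ consist of the $v\in[q]^n$ with $p(w_iv)>0$ such that $D(w_iv')\ge D(w_i)-1$ for every prefix $v'$ of $v$.

The minimal words $v'$ that violate this inequality form a prefix-free set, and each has conditional probability less than $q^{-|v'|-1}$ given $w_i$. By Kraft's inequality, $S_i$ has conditional probability at least $1-1/q\ge1/q$. Let $w_{i+1}$ be the most likely word $w_iv$ with $v\in S_i$. Then
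\[
|S_i|\ge q^{n-r_i},\qquad\text{where }r_i=D(w_{i+1})-D(w_i)+1 .
\]
All words $w_iv'$ with $v'$ in one cluster of $S_i$ have the same label. By~\eqref{eq:label}, we may therefore take $B_i=(1-R)a_{i+1}+2-D(w_i)$. Finally, $\sum_{l<i}r_l\le D(w_i)+i$.
\end{proof}

The second operation shortens a cluster code and reduces its backlog in proportion.

\begin{lemma}\label{lem:shorten}
If $n$ is large, $1\le n'\le n$, and an $(n,d,B,r)$-cluster code exists, then so does an $\big(n',\,d,\,\frac{n'}nB+o(n),\,r+1\big)$-cluster code.
\end{lemma}
\begin{proof}
Let $S$ be the given code. For a $t$-cluster $K$, let $P_K(a\mid v)$ be the probability that a uniform word of $K$ with prefix $v$ continues with $a$. If there is no such word, set $P_K(a\mid v)=1/q$. Define
\[
\pi_K(a\mid v)=\Big(1-\frac1n\Big)P_K(a\mid v)+\frac1{qn},\qquad\ell_i(w)=-\log\pi_K(w_i\mid w[:i-1])\quad\text{for }w\in K .
\]
Then $0\le\ell_i(w)\le\log(qn)$, and $\sum_{i\le t}\ell_i(w)\le B+2$ because $(1-1/n)^n\ge1/4$.

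Let $I$ be a random set of $n'$ coordinates, and put $B'=\frac{n'}n(B+2)+n^{2/3}$. Call $x\in S$ \emph{good} if
\[
\sum_{i\in I,\ i\le t}\ell_i(x[:t])\le B'\qquad\text{for every }t\le n .
\]
By Hoeffding's inequality, a given $x$ fails to be good with probability at most $n\exp(-2n^{1/3}/\log^2(qn))=o(1)$. Fix $I$ for which at least half of $S$ is good. Some assignment $z$ to the coordinates outside $I$ is shared by at least $q^{n'-r}/2\ge q^{n'-r-1}$ good words. Let $S'$ consist of their restrictions to $I$.

Reinserting $z$ preserves distances. So it maps each cluster of $S'$ injectively into a $t$-cluster $K$ of $S$, for the corresponding length $t$. The products
\[
\prod_{i\in I,\ i\le t}\pi_K(w_i\mid w[:i-1])
\]
sum to one over all $w\in[q]^t$ that agree with $z$. Every word in the image contributes at least $q^{-B'}$, so there are at most $q^{B'}$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
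Take an $(R,\delta)$-unbounded code. Define $\gamma,t_k,n_k$ from $\eps$ by~\eqref{eq:epochs}, and put
\[
s=\big\lceil(1+\gamma)^2\sqrt{\eps/\delta}\,\big\rceil,\qquad m=\lceil\gamma^{-1/2}\rceil .
\]
For each $k$ from some large $k_1$ on, divide $[s^2t_k,s^2t_{k+1}]$ into $s$ intervals of length $sn_k$, and call these intervals \emph{group $k$}. Lemma~\ref{lem:extract}, applied to all the endpoints, gives a cluster code for each interval. Let $G_k$ be the total redundancy of the codes in group $k$. The backlog $B$ of any code in this group satisfies
\begin{equation}\label{eq:groups}
B+\sum_{l<k}G_l\le(1-R+o(1))\,s^2t_{k+1}.
\end{equation}

Among the $ms$ codes in groups $k,\dots,k+m-1$, choose one of least redundancy $r_k^*$, and let $B_k^*$ be its backlog. Its distance is at least $\delta s^2t_k\ge\eps t_{k+2}$, and its length is between $sn_k$ and a constant multiple of $n_k$. By the choice of the code and~\eqref{eq:groups},
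\[
r_k^*\le\frac{G_k}s,\qquad r_k^*\le\frac{(1-R+o(1))\,s\,t_{k+m+1}}m,\qquad B_k^*+\sum_{l<k}G_l\le(1-R+o(1))\,s^2t_{k+m}.
\]
Shorten it to length $n_k$ by Lemma~\ref{lem:shorten}. The new backlog and redundancy satisfy $B_k\le B_k^*/s+o(t_k)$ and $r_k=r_k^*+1$. Hence
\[
B_k+\sum_{l\le k}r_l\le\frac1s\Big(B_k^*+\sum_{l<k}G_l\Big)+r_k^*+o(t_k)\le\Big(1+\frac1m\Big)s(1-R)\,t_{k+m+1}+o(t_k).
\]
So Lemma~\ref{lem:glue} applies with
\[
\beta=\Big(1+\frac1m\Big)(1+\gamma)^{m+1}s(1-R)\le\big(1+O(\eps^{1/8})\big)\big(\sqrt{\eps/\delta}+1\big)(1-R).
\]
Let $R$ tend to $R_q(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c_q=\liminf_{\delta\to0}(1-R_q(\delta))/\sqrt\delta$. It is finite by Corollaries~\ref{cor:binary} and~\ref{cor:large}. In Theorem~\ref{thm:scaling}, fix $\eps$ and let $\delta\to0$ along a sequence that attains this limit inferior. We obtain
\[
\frac{1-R_q(\eps)}{\sqrt\eps}\le\big(1+O(\eps^{1/8})\big)c_q+O\big(\eps^{1/4}\ln(1/\eps)\big).
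\]
Thus the limit superior is also $c_q$. The stated bounds on $c_q$ and $c_2$ are Corollary~\ref{cor:lower}, Theorem~\ref{thm:binarylower} and Corollary~\ref{cor:binary}.
\end{proof}

\section{Linear and Non-Linear Codes over Large Alphabets}\label{sec:linear}

The linear construction of~\cite{EZ} introduces message symbols at a single rate $\tau$. We split each code symbol into components and allow a different rate for each component.

\begin{lemma}\label{lem:generic}
Let $\tau$ be uniform on a list $\tau_1,\dots,\tau_K$ of positive numbers, and let $\eta>0$. Suppose that for every measurable $S\subseteq[0,1]$ of measure at least $1-\eps$ and every $u\in(0,R]$ there is $v\ge u$ with
\[
\int_S\Pr[u\le\tau y\le v]\,dy\ge v-u+\eta .
\]
If $Q$ is a prime power and $q=Q^K$ satisfies $q^\eta>2$, then there is an $\mathbb F_Q$-linear $(R,\eps)$-unbounded code over the alphabet $\mathbb F_Q^K$.
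\end{lemma}
\begin{proof}
Let component $l$ of code symbol $i$ be an independent, uniformly random $\mathbb F_Q$-linear form in $x[:\lceil\tau_li\rceil]$. A failure at time $t$ gives a message whose first nonzero symbol has index $k\le Rt$, and whose codeword vanishes on a set $T\subseteq\{1,\dots,t\}$ of size at least $(1-\eps)t$.

Fix $k$ and $T$, and apply the hypothesis to $u=k/t$ and $S=\bigcup_{i\in T}((i-1)/t,i/t]$. At least $K((v-u+\eta)t-2)$ pairs $(i,l)$ have $i\in T$ and $k\le\tau_li\le vt$. The corresponding components depend only on the message symbols $k,\dots,\lceil vt\rceil$, for which there are at most $q^{(v-u)t+2}$ choices. For each choice, these components are independent and uniform. So a failure at time $t$ has probability at most $t\,2^tq^{4-\eta t}$. This is summable, and almost surely there are only finitely many failure times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
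\emph{Linear codes exist.} Suppose that $R<(1-\sqrt\eps)^2$. Take $K=1$ and $\tau=v=\sqrt R$. The integral in Lemma~\ref{lem:generic} is at least $1-u/\tau-\eps$, which exceeds $v-u$ by
\[
(1-\tau)(1-u/\tau)-\eps\ge(1-\sqrt R)^2-\eps>0 .
\]

\emph{Linear codes do no better.} Consider an $\mathbb F_q$-linear $(R,\eps)$-unbounded code over $\mathbb F_q$, and let $\phi(t)$ be the dimension of the space of its length-$t$ prefixes. We first recall the argument of~\cite[Lemma 5.3]{EZ}. For large $t$, the label is a linear map from this space onto $\mathbb F_q^{\lfloor Rt\rfloor}$. Choose $s<t$ with $\phi(s)=\lfloor Rt\rfloor-1$. The prefixes that vanish on the first $s$ positions form a subspace of dimension $\phi(t)-\phi(s)$. The label map has rank greater than $\phi(s)$, so it is nonzero on this subspace, and hence on some vector of a systematic basis. The weight of that vector gives
\[
\eps t\le t-s-\phi(t)+\phi(s)+1 .
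\]
Start from a large $a_0$, and let $a_{k+1}$ be the value of $s$ for $t=a_k$. Then $a_{k+1}\ge Ra_k-2$, and for $k\ge1$,
\[
\eps a_k\le a_k-a_{k+1}-Ra_{k-1}+Ra_k+2 .
\]
Fix $N$ and let $a_0\to\infty$. The ratios $z_k=a_{k+1}/a_k$ satisfy $z_k+R/z_{k-1}\le1+R-\eps+o(1)$ for $1\le k\le N$. Summing and using $z+R/z\ge2\sqrt R$ gives $2(N-1)\sqrt R\le N(1+R-\eps)$. As $N\to\infty$, this becomes $\eps\le(1-\sqrt R)^2$, that is, $R\le(1-\sqrt\eps)^2$.

\emph{General codes.} Suppose that $\eps<1-2R+R\ln R$. Choose $v\in(R,1)$ with $\eps<1-2v+v\ln v$, and put $g=1/(1+\ln(1/v))$. Then $(1-\eps-v)g=(1+\kappa)v$ for some $\kappa>0$. Let $\tau=v\,e^{\max(0,\xi)}$, where $\xi$ is uniform on $[-1,\ln(1/v)]$. We claim that
\[
\Pr[u\le\tau y\le v]\ge g\,(1-u/v)\qquad\text{for }y\in[v,1]\text{ and }u\in(0,R].
\]
If $vy\ge u$, the atom $\tau=v$ contributes $g$. Otherwise $[u/y,v/y]\subseteq(v,1]$, and the probability is $g\ln(v/u)\ge g(1-u/v)$. This proves the claim. The integral in Lemma~\ref{lem:generic} is therefore at least
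\[
(1-\eps-v)\,g\,(1-u/v)=(1+\kappa)(v-u)\ge v-u+\kappa(v-R).
\]
Replacing $\tau$ by $K$ equally spaced quantiles changes the probability of every interval by at most $2/K$. So the lemma applies for large $K$ and $Q$.

Together with Theorem~\ref{thm:singleton}, this shows that $R^*=\sup_qR_q(1-\eta)$ satisfies
\[
R^*\big(1+\ln(1/R^*)\big)\le\eta\le R^*\big(2+\ln(1/R^*)\big),
\]
which gives the stated asymptotics.
\end{proof}

\section{Summary and Open Problems}\label{sec:open}

The optimal rate of unbounded codes is $1-(c_q+o(1))\sqrt\eps$ over every alphabet, and $c_q\to\sqrt2$. We have not determined $c_q$ for any fixed $q$, and for $q=2$ our bounds differ by a factor of about $1.9$. The two arguments differ in two ways. The upper bound on the rate packs neighborhoods of radius $d/2$, while the construction pays for a margin of $d$, as in the gap between the Hamming and Gilbert--Varshamov bounds. The upper bound also examines a single time, while the construction must make the clusters at different times refine one another. Progress on either point would narrow the interval for $c_2$.

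For large alphabets, the exact tradeoff of non-linear codes at intermediate distances is open. Finally, our constructions are probabilistic, and the questions of~\cite{EZ} about explicit codes and efficient algorithms remain.

\end{document}
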